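\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbb{I}\left[#1\right]}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}[1]{\hfill$\square$ (#1)\medskip}
\newcommand{\informal}[2]{\medskip\noindent\textbf{Theorem #1} (Informal). \emph{#2}\medskip}

\title{Profit Maximization from Revealed Preferences\\ with Arbitrarily Many Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a merchant who posts prices for $n$ goods and meets a new budget-constrained consumer every day. Utility functions and budgets may be chosen by an adaptive adversary, and the merchant sees only one purchased bundle per consumer. We show that a number of days polynomial in $n$ is nevertheless enough to earn nearly as much as the best fixed prices. For linear utilities and arbitrary budgets, the regret over $T$ days against prices bounded away from zero is at most an $\eps$ fraction of the total budget plus $n^3e^{\mathrm{poly}(1/\eps)}T^{2/3}$. If every budget is at least $\mathrm{poly}(1/\eps)\log n$, the last term improves to $O(n^3T^{2/3})$, and the bound holds against all prices and for all additively separable concave utilities. This answers a question of Amin, Cummings, Dworkin, Kearns and Roth, who treated a single consumer.

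The dependence on $\eps$ in both results is necessary up to the degree of the polynomials. Our algorithm takes exponential time, and we show that polynomial time is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{abstract}

\section{Introduction}

We study profit maximization in the classical \emph{revealed preferences} model. On each day $t$ a merchant posts prices $p^t$ for $n$ divisible goods, and a consumer with utility function $u$ and budget $B$ buys a bundle $x^t\in\arg\max_{x\cdot p^t\le B}u(x)$. The merchant sees this bundle and nothing else. Amin et al.~\cite{ACDKR} showed how he can learn optimal prices when one consumer, with a linear utility function and a fixed budget, returns every day. They asked what can be done when consumers have different utilities and budgets change from day to day. We take up a strong form of this question. Each day brings a new consumer, chosen by an adversary, and the merchant must compete with the best fixed price vector in hindsight.

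No utility function can now be learned, since each is observed only once. Profit is neither concave nor continuous in the prices, and the budget ties all the goods together. A generic bandit algorithm would have to try exponentially many price vectors. We show that polynomially many days suffice in two scenarios.

\textbf{\emph{(Arbitrary Budgets)}} In the first, utilities are linear and budgets are unrestricted. We compete with all prices above a floor $\delta$. The floor is no restriction if every good costs at least $\delta$ to produce.

\textbf{\emph{(Large Budgets)}} In the second, each consumer can afford many goods, as is typical of an advertiser buying impressions. Here we need no floor, and utilities may be arbitrary sums of concave functions of the individual goods.

As in \cite{ACDKR}, prices are at most 1, one unit of each good is available per day, and consumers spend all the money they can. We assume that a consumer breaks ties by a priority order on the goods, which the adversary may choose. We do not assume that valuations are discretized, that budgets are known, or that consumers come from a distribution or from a short list of types.

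\subsection{Our Results}

We first reduce the merchant's choices to a finite grid.

\informal{1}{There is a grid with $O(\eps^{-2}\log(2/\delta))$ prices per good such that every price vector can be rounded to the grid while losing at most $3\eps B$ on each consumer.}

The grid has exponentially many points. Our main technical result is that one purchase can be used to evaluate all of them together.

\informal{2}{There is a randomized way to price a single day from which the merchant can estimate what that day's consumer would have earned him at every grid point. The estimates have magnitude polynomial in $n$. Up to an error of $O(\eps B)$, they are optimistic at every point and correct on average over the merchant's current strategy.}

On such a day the merchant holds a \emph{sale}. He draws prices from his current strategy, resets a small random fraction of them, and discounts everything by a common random factor. The reset goods give him a random sample of the bundle that would have been bought at any other grid point. Three obstacles remain.
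\begin{itemize}
\item A discount shows how the consumer would spend a larger budget, but the cap on prices prevents him from simulating a smaller one. Some grid points are therefore invisible. We show that visibility is governed by a linear order on the grid, so that few of the points he is actually playing can be invisible.
\item With concave utilities he cannot tell which good the consumer's last dollar went to. We recover this in expectation by comparing days on which a good has a given price with days on which it is free.
\item With a small budget the sample is usually empty. We handle this by an extrapolation technique from population recovery.
\end{itemize}
Feeding the estimates to exponential weights gives our main result.

\informal{3}{Against any sequence of linear consumers, the merchant can achieve regret $\eps\sum_tB_t+n^3e^{\mathrm{poly}(1/(\eps\delta))}T^{2/3}$. Against any sequence of separable concave consumers with budgets at least $\mathrm{poly}(1/\eps)\log n$, he can achieve regret $\eps\sum_tB_t+O(n^3T^{2/3})$.}

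The last part of the paper shows that the form of these guarantees cannot be improved.

\informal{4}{Even for i.i.d.\ linear consumers with budgets $\Omega(1/\sqrt\eps)$, reaching regret $\eps\sum_tB_t$ can require $e^{\Omega(1/\sqrt\eps)}$ days. No algorithm has regret $\mathrm{poly}(n)\,T^{1-\Omega(1)}$.}

\informal{5}{Even when the consumers are known, linear and have large budgets, it is NP-hard to come within a small constant fraction of the total budget of the optimal profit.}

Thus, for fixed accuracy, exponential dependence on $n$ disappears from the number of days, and what remains is a computational difficulty that is already present offline.

\subsection{Related Work}

The closest work is that of Amin et al.~\cite{ACDKR}, whose price-setting model we adopt. It belongs to a line of research on learning from revealed preferences that includes \cite{BV,ZR,BDMUV}. The problem of predicting a single linear consumer's choices has since been solved with optimal utility regret \cite{GGL}. Bei et al.~\cite{Bei} learn the utilities and budgets of a fixed set of buyers from their aggregate demand, using a number of queries that grows with the number of buyers.

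Earlier pricing algorithms whose number of rounds is polynomial in $n$ rely on concavity or on a decomposition over goods. Roth, Ullman and Wu~\cite{RUW} maximize profit from one quasilinear buyer with a homogeneous valuation. Roth, Slivkins, Ullman and Wu~\cite{RSUW} allow an arbitrary distribution of buyers, but maximize welfare, which is concave in the induced bundle. Ji, Mehta and Telgarsky~\cite{JMT} maximize profit from separable quasilinear buyers, for whom each good can be priced on its own. A budget destroys this decomposition. Teng and Wang~\cite{TW} learn prices for a unit-demand buyer whose values are independent across goods.

Without such structure, the standard approach is to discretize and run a bandit algorithm \cite{KL}. For many goods this gives regret of order $T^{(n+1)/(n+2)}$, even for smoothed buyers \cite{BDV}. In Stackelberg games with many followers, polynomial bounds are known when the followers come from a short known list \cite{BBHP}, and there are strong negative results for unknown types \cite{Bol}. To our knowledge, no bound polynomial in $n$ was known for profit maximization against an unrestricted population of budget-constrained consumers. On the computational side, Chaudhury et al.~\cite{CGSS} prove APX-hardness of pricing for quasilinear buyers with budgets. Our lower bounds embed their revenue function in our model.

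We borrow three techniques. The rounding in Theorem~\ref{thm:grid} adapts a discounting argument attributed to Nisan (see \cite{CHK}). Dividing by the probability that a strategy is visible, with a floor on that probability, comes from online learning with feedback graphs \cite{MS11,Alon,KNVM}. Lemma~\ref{lem:pop} is a variant of the estimator for lossy population recovery \cite{DRWY} due to Moitra and Saks~\cite{MS13}. Our proof of it follows the complex-analytic approach of \cite{MS13,PSW,DOS}.

\section{Preliminaries}

There are $n$ goods. A bundle is a vector $x\in[0,1]^n$, prices are a vector $p\in[0,1]^n$, and the merchant knows his production costs $c\in[0,1]^n$. We write $p(A)=\sum_{j\in A}p_j$ and $\|p\|=\sum_jp_j$, and $\one$ is the all-ones vector.

A consumer has a budget $B\in(0,n]$ (larger budgets behave like $n$) and a utility function $u(x)=\sum_ju_j(x_j)$, where each $u_j$ is continuous, concave and nondecreasing. She is \emph{linear} if $u_j(z)=v_jz$ for some $v_j\ge0$. She finds an optimal bundle greedily. Call a pair $(j,z)$ with $z\in(0,1)$ a \emph{unit} of good $j$. She ranks units in decreasing order of their \emph{bang per buck} $u_j'(z)/p_j$, where $u_j'$ is the right derivative. Free goods come first, and ties are broken by her priority order on goods and then by $z$. She buys units in this order until her money runs out or she owns everything.

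Let $x(p,y)$ be the bundle she would buy with budget $y$, and let $x^{i,z}(p)$ be the bundle of all units that precede $(i,z)$. We use three properties of the greedy rule.
\begin{itemize}
\item[(G1)] The relative order of a unit of $i$ and a unit of $j$ depends on no prices other than $p_i$ and $p_j$. Also $x(\rho p,B)=x(p,B/\rho)$ for $\rho>0$.
\item[(G2)] Suppose that changing prices from $p$ to $p'$ increases her purchase of $j$ and decreases her purchase of $i$, and that $p_i>0$. Then $p_j>0$ and $p'_j/p_j<p'_i/p_i$, because some unit of $j$ has overtaken some unit of $i$.
\item[(G3)] As $y$ grows she spends $p_i\,dz$ on the unit $(i,z)$. So for every bounded measurable $G$,
\[
\int_0^{\|p\|}G(x(p,y))\,dy=\sum_ip_i\int_0^1G(x^{i,z}(p))\,dz .
\]
\end{itemize}

The merchant's profit from her is $\Pi(p)=(p-c)\cdot x(p,B)$, which lies in $[-n,B]$. On day $t$ the adversary, knowing the past, chooses a consumer with budget $B_t$ and profit function $\Pi_t$. The merchant chooses $p^t$, possibly at random, and observes her bundle. For $\delta\in[0,1]$ his total regret is
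\[
\Reg_\delta=\sup_{p\in[\delta,1]^n}\sum_{t=1}^T\Pi_t(p)-\sum_{t=1}^T\Pi_t(p^t).
\]
Constants in $O(\cdot)$ are absolute, and $\tilde O(\cdot)$ hides factors polylogarithmic in $1/(\eps\delta)$.

\section{Maximizing Profit against Arbitrary Consumers}

We first discretize the prices. We then show how to evaluate the whole grid from one purchase, and combine the two steps into an online algorithm.

Fix $\eps\in(0,1/10]$ and $\delta\in(0,1]$. The grid is $\Theta=\prod_j\Theta_j$, where $\Theta_j$ consists of the numbers $\max\{c_j,\delta/2\}(1+\eps^2)^k$, $k=0,1,\dots$, that are at most 1. Every $\theta\in\Theta$ satisfies $\theta\ge c$ and $\theta_j\ge\delta/2$. We set
\[
K=2+\left\lfloor\frac{\ln(2/\delta)}{\ln(1+\eps^2)}\right\rfloor\ge|\Theta_j|,\qquad
\mu=\frac{\eps}{10(K+1)},\qquad
B_0=\frac1{\mu\eps^6}=O\!\left(\eps^{-9}\log(2/\delta)\right).
\]

\subsection{Rounding Prices Offline}

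Simply rounding prices down can push a consumer to a much less profitable good. We avoid this by giving larger discounts to goods with larger margins.

\begin{theorem}\label{thm:grid}
For every $p\in[\delta,1]^n$ there is a $\theta\in\Theta$ such that $\Pi(\theta)\ge\Pi(p)-3\eps B$ for every consumer.
\end{theorem}

\pf We first show that selling below cost never increases the profit from a consumer. Maxima of vectors are taken coordinatewise.

\begin{lemma}\label{lem:cost}
For all $p\in[0,1]^n$, $\Pi(\max\{p,c\})\ge\Pi(p)$. Consequently $\Reg_0=\Reg_\delta$ if all costs are at least $\delta$, and $\Reg_0\le\Reg_\delta+n\delta T$ in general.
\end{lemma}

\pf Let $x$ and $x'$ be the bundles bought at $p$ and at $\max\{p,c\}$, and let $P=\{i:p_i>c_i\}$. If $x'_i\ge x_i$ for all $i\in P$, the new profit $\sum_{i\in P}(p_i-c_i)x'_i$ is at least $\Pi(p)$. Otherwise the purchase of some good with an unchanged positive price has decreased. No price has fallen, so (G2) gives $x'\le x$, and the merchant's cost has not risen. Since $x'\ne\one$, his new revenue is $B$, so his revenue has not fallen.

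For the last claim, apply the inequality with the costs $\max\{c,\delta\one\}$. Passing to these costs lowers the profit on any bundle by an amount between 0 and $n\delta$. \done{Lemma~\ref{lem:cost}}

So assume $p\ge c$, and let $m_j=1-c_j/p_j\in[0,1]$ be the margin on good $j$. The number $p_j(1-\eps m_j)=(1-\eps)p_j+\eps c_j$ lies in $[\max\{c_j,\delta/2\},1]$. Round it down to $\theta_j\in\Theta_j$. Let $x=x(p,B)$ and $x'=x(\theta,B)$. If $x'_j>x_j$ and $x'_i<x_i$, then (G2) gives $(1-\eps m_j)/(1+\eps^2)<1-\eps m_i$, and hence $m_j>m_i-\eps$.

We have $p\cdot x'\ge p\cdot x$, since either $x'=\one$ or $p\cdot x'\ge\theta\cdot x'=B$. Measured at prices $p$, therefore, the spending removed from some goods is at most $B$, and at least as much is added to other goods, whose margins are nonnegative and at most $\eps$ lower. Thus $(p-c)\cdot x'\ge\Pi(p)-\eps B$. Finally,
\[
(p-\theta)\cdot x'\le\left(\frac{1+\eps^2}{1-\eps}-1\right)\theta\cdot x'\le2\eps B .
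\]
\done{Theorem~\ref{thm:grid}}

\subsection{Learning from a Single Sale}

Fix a consumer. For $\theta\in\Theta$, define the \emph{loss} at budget $y$ to be $y-(\theta-c)\cdot x(\theta,y)$. Since $0\le c\le\theta$, the loss lies in $[0,y]$ and is nondecreasing and 1-Lipschitz in $y$. We average it over budgets slightly larger than $B$. Let $\kappa$ be the symmetric triangular probability density on $[(1+\eps)B,(1+3\eps)B]$. It is at most $1/(\eps B)$ and is $1/(\eps B)^2$-Lipschitz. The averaged loss is $L(\theta)+R(\theta)$, where
\[
L(\theta)=\int_0^{\|\theta\|}\kappa(y)\,c\cdot x(\theta,y)\,dy,\qquad
R(\theta)=\int_{\|\theta\|}^\infty\kappa(y)\,(y-\|\theta\|+\|c\|)\,dy .
\]
Both terms lie in $[0,2B]$, and
\begin{equation}\label{eq:smooth}
B-\Pi(\theta)\le L(\theta)+R(\theta)\le B-\Pi(\theta)+3\eps B .
\end{equation}
The term $R$ depends on the consumer only through $B$. Algorithm \texttt{Sale} is used to estimate $L$.

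\begin{algorithm}[h]
\caption{\texttt{Sale}$(\pi)$, for a distribution $\pi$ on $\Theta$}
\begin{algorithmic}
\State Draw a \emph{base} vector $p\sim\pi$
\For{each good $j$, independently of $p$ and of the other goods}
\State Choose $a\in\Theta_j\cup\{0\}$, each with probability $\mu$, or choose nothing
\State If $a$ was chosen, set $q_j=a$ and say that $j$ is \emph{probed at $a$}; otherwise set $q_j=p_j$
\EndFor
\State Draw $\rho$ uniformly from $(0,1]$, post the prices $\rho q$, and observe the bundle $x$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sale}
Suppose the consumer is linear or has $B\ge B_0$. From the outcome of \emph{\texttt{Sale}}$(\pi)$ the merchant can compute numbers $\hat L(\theta)$, $\theta\in\Theta$, such that:
\begin{enumerate}
\item[(i)] $|\hat L(\theta)|\le2n^3$ if $B\ge B_0$, and $|\hat L(\theta)|\le n^2\exp(\tilde O(\eps^{-12}\delta^{-1}))$ otherwise;
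\item[(ii)] $\E\hat L(\theta)\le L(\theta)+O(\eps B)$ for every $\theta$;
\item[(iii)] $\sum_\theta\pi(\theta)\,\E\hat L(\theta)\ge\sum_\theta\pi(\theta)L(\theta)-O(\eps B)$.
\end{enumerate}
\end{theorem}

\pf By (G1), the observed bundle is $x=x(q,y)$ with $y=B/\rho$. If $x=\one$, the merchant sets $w=0$ and all his estimates are zero. Otherwise the budget was exhausted, so he learns $y=q\cdot x$ and $B=\rho y$. He then sets $w=y^2/B\le n^2/B$ and chooses one of two estimators according to whether $B\ge B_0$. The density of $y$ is $B/y^2$ on $[B,\infty)$, and $x\ne\one$ exactly when $y<\|q\|$. So for fixed $q$ and any bounded measurable $G$,
\begin{equation}\label{eq:sale}
\E_\rho[w\,G(x)]=\int_0^{\|q\|}\ind{y\ge B}\,G(x(q,y))\,dy .
\end{equation}

\paragraph{Large budgets.}
Suppose $B\ge B_0$, so that $\mu B\ge\eps^{-6}$. Let $f(s,C)=\kappa(s)C$ on the convex domain $0\le C\le s$. On this domain $0\le f\le2/\eps$, and $f$ is $2/(\eps^2B)$-Lipschitz in the $\ell_1$ norm. For a good $i$, a bundle $x$ and $p'\in\Theta$, define
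\[
\hat s_i(p')=\frac1\mu\sum_{\substack{j\ne i\\ \text{probed at }p'_j}}p'_jx_j,\qquad
\hat C_i(p')=\frac1\mu\sum_{\substack{j\ne i\\ \text{probed at }p'_j}}c_jx_j,\qquad
V_i=\{p'\in\Theta:\hat s_i(p')\ge(1+\eps/2)B\}.
\]
The first two quantities estimate the spending and the cost under $p'$. The set $V_i$ contains the base vectors that appear to use up the budget. Recalling that $p$ is the actual base, let
\begin{align*}
\Phi_{i,\theta}(x)&=f\big(\hat s_i(\theta),\hat C_i(\theta)\big)\cdot\frac{\ind{p\in V_i}}{\max\{\pi(V_i),\eps\}}\cdot\ind{\textstyle\sum_{j\ne i}q_jx_j\ge B},\\
\hat L(\theta)&=\frac w\mu\sum_i\big(\ind{i\text{ is probed at }\theta_i}-\ind{i\text{ is probed at }0}\big)\,\Phi_{i,\theta}(x).
\end{align*}
Since $0\le\Phi_{i,\theta}\le2/\eps^2$, we have $|\hat L(\theta)|\le2n^3/(\eps^2\mu B)\le2n^3$, which is (i). The next lemma shows that the comparison with a free good isolates the moments at which good $i$ is being bought.

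\begin{lemma}\label{lem:free}
Let $\phi(i,z)=\E[\Phi_{i,\theta}(x^{i,z}(q))\mid i\text{ is probed at }\theta_i]$. Then $\E\hat L(\theta)=\sum_i\theta_i\int_0^1\phi(i,z)\,dz$.
\end{lemma}

\pf Fix $i$, the base, and the probes of all goods other than $i$. This fixes the function $\Phi=\Phi_{i,\theta}$. It ignores coordinate $i$ and vanishes unless $q\cdot x\ge B$, so the indicator in \eqref{eq:sale} can be dropped. By (G3),
\[
\E_\rho[w\,\Phi(x)]=\sum_{k\ne i}q_k\int_0^1\Phi(x^{k,z}(q))\,dz+q_i\int_0^1\Phi(x^{i,z}(q))\,dz .
\]
By (G1), the sum over $k\ne i$ does not depend on $q_i$. Good $i$ is probed at $\theta_i$ and at $0$ with probability $\mu$ each. So this sum cancels from the $i$th term of $\E\hat L(\theta)$, leaving the last integral with $q_i=\theta_i$. Now average over the base and the other probes. \done{Lemma~\ref{lem:free}}

Fix $\theta$. For a unit $(i,z)$, let $Y=\theta\cdot x^{i,z}(\theta)$ and $C=c\cdot x^{i,z}(\theta)$. By (G3), when units are weighted by $\theta_i\,dz$, the value $Y$ has Lebesgue measure on $[0,\|\theta\|]$. We therefore write $\int\cdot\,dY$ for $\sum_i\theta_i\int_0^1\cdot\,dz$, so that
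\[
\E\hat L(\theta)=\int\phi\,dY,\qquad L(\theta)=\int f(Y,C)\,dY .
\]

For a given unit $(i,z)$, we evaluate $\hat s_i$, $\hat C_i$ and $V_i$ at the bundle $x^{i,z}(q)$ with $q_i=\theta_i$, and drop the subscript $i$. By (G1), coordinate $j\ne i$ of this bundle is $X_j(q_j)$ for a nonrandom function $X_j$. Let
\[
s(p')=\sum_{j\ne i}p'_jX_j(p'_j).
\]
The quantities $\hat s$, $\hat C$ and $V$ depend only on the probes, and not on the base. Moreover $\mu\hat s(p')$ is a sum of independent $[0,1]$-valued variables, and
\begin{equation}\label{eq:var}
\E\hat s(p')=s(p'),\qquad\mathrm{Var}\,\hat s(p')\le s(p')/\mu .
\end{equation}
We have $Y-1\le s(\theta)\le Y$. Likewise $\hat C(\theta)$ has mean in $[C-1,C]$ and variance at most $s(\theta)/\mu$. Write $\hat f=f(\hat s(\theta),\hat C(\theta))$.

\begin{lemma}\label{lem:conc}
$\int\E|\hat f-f(Y,C)|\,dY=O(\eps B)$.
\end{lemma}

\pf If $Y\le5B$, the variance bounds and the Lipschitz property give
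\[
\E|\hat f-f(Y,C)|\le\frac4{\eps^2B}\left(1+\sqrt{5B/\mu}\right)=O\!\left(\frac1{\eps^2\sqrt{\mu B}}\right)=O(\eps).
\]
If $Y>5B$, then $f(Y,C)=0$ and $s(\theta)\ge4Y/5>4B$. In this case $\hat f\ne0$ requires $\hat s(\theta)\le2B\le s(\theta)/2$. By the Chernoff bound this has probability at most $e^{-\mu s(\theta)/8}\le e^{-\mu Y/10}$. These units contribute at most
\[
\frac2\eps\int_{5B}^\infty e^{-\mu Y/10}\,dY=\frac{20}{\eps\mu}e^{-\mu B/2}\le\frac{40B}{\eps(\mu B)^2}\le\eps B .
\]
\done{Lemma~\ref{lem:conc}}

Averaging over the base with the probes fixed gives
\begin{equation}\label{eq:base}
\E\left[\hat f\cdot\frac{\ind{p\in V}}{\max\{\pi(V),\eps\}}\right]=\E\left[\hat f\cdot\min\{1,\pi(V)/\eps\}\right].
\end{equation}
Hence $\phi\le\E\hat f$, and (ii) follows from Lemma~\ref{lem:conc}. For (iii) we need a reverse inequality. It can fail for a particular $\theta$, but it holds for most of them.

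\begin{lemma}\label{lem:cover}
For all $\theta$ outside a set of $\pi$-measure at most $2\eps$, every unit with $Y\ge(1+\eps)B$ satisfies $\phi\ge\E\hat f-O(\eps^2)$.
\end{lemma}

\pf Order all triples $(j,a,z)$ with $a\in\Theta_j$ by decreasing $u_j'(z)/a$, breaking ties by priority, then by $z$, and then by $a$. This single linear order induces the consumer's ranking at every grid point. For $p'\in\Theta$, let $U(p')$ be the set of triples $e$ such that the units preceding $e$, when priced by $p'$, cost her at least $(1+\eps)B$. Each $U(p')$ is a final segment of the order, so these sets form a chain under inclusion.

Let $\mathcal N(\theta)=\{p':U(p')\supseteq U(\theta)\}$, and call $\theta$ \emph{covered} if $\pi(\mathcal N(\theta))\ge2\eps$. If $\theta_0$ is an uncovered point with $U(\theta_0)$ smallest, then every uncovered point lies in $\mathcal N(\theta_0)$. So the uncovered points have measure less than $2\eps$.

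Fix a covered $\theta$ and a unit $(i,z)$ with $Y\ge(1+\eps)B$. Then $(i,\theta_i,z)\in U(p')$ for every $p'\in\mathcal N(\theta)$. Discarding the spending on good $i$ gives $s(p')\ge(1+\eps)B-1\ge(1+3\eps/4)B$, and so $s(p')-(1+\eps/2)B\ge\eps s(p')/5$. By \eqref{eq:var} and Chebyshev's inequality,
\[
\Pr[p'\notin V]\le\frac{25}{\eps^2\mu B}\le25\eps^4 .
\]
If $\pi(V)<\eps$, then $V$ misses more than half of the measure of $\mathcal N(\theta)$. By Markov's inequality this has probability at most $50\eps^4$. Thus \eqref{eq:base} is at least $\E\hat f-100\eps^3$.

It remains to account for the last factor of $\Phi_{i,\theta}$. We claim that for every fixed base $p$,
\[
\Pr\left[p\in V\text{ and }\textstyle\sum_{j\ne i}q_jX_j(q_j)<B\right]\le100\eps^4 .
\]
If $s(p)\le(1+\eps/4)B$, Chebyshev's inequality gives $\Pr[p\in V]\le32/(\eps^2\mu B)\le32\eps^4$. Otherwise $B\le(1-\eps/5)s(p)$. Let $Z$ be the sum of $p_jX_j(p_j)$ over the unprobed goods $j\ne i$, which is at most $\sum_{j\ne i}q_jX_j(q_j)$. Each good is probed with probability at most $\eps/10$, so $\E Z\ge(1-\eps/10)s(p)$, and $\mathrm{Var}\,Z\le s(p)$. Hence $\Pr[Z<B]\le100/(\eps^2s(p))\le100\eps^4$, which proves the claim. The other factors of $\Phi_{i,\theta}$ have product at most $2/\eps^2$, so $\phi$ is within $200\eps^2$ of \eqref{eq:base}. \done{Lemma~\ref{lem:cover}}

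For covered $\theta$, apply Lemma~\ref{lem:cover} where $Y$ is in the support of $\kappa$, and use $\phi\ge0$ elsewhere. With Lemma~\ref{lem:conc} this gives $\E\hat L(\theta)\ge L(\theta)-O(\eps B)$. For uncovered $\theta$ we have $\E\hat L(\theta)\ge0\ge L(\theta)-2B$. Averaging over $\pi$ proves (iii).

\paragraph{Small budgets.}
Now suppose the consumer is linear and $B<B_0$. She ranks whole goods, and we let $S_i(q)$ be the set of goods that precede $i$ at prices $q$. Fix $\theta$. Then $L(\theta)=\sum_if_i(S_i(\theta))$, where
\[
f_i(A)=\int_{\theta(A)}^{\theta(A)+\theta_i}\kappa(y)\left(c(A)+\frac{c_i}{\theta_i}\big(y-\theta(A)\big)\right)dy\in[0,2B].
\]
If $f_i(A)\ne0$, then $\theta(A)\le2B$ and the range of integration meets the support of $\kappa$. Therefore
\begin{equation}\label{eq:support}
|A|\le k_0:=\lfloor4B_0/\delta\rfloor\qquad\text{and}\qquad\theta(A)+\theta_i>(1+\eps)B .
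\end{equation}
The sale will show us a random subset of $S_i(\theta)$. With probability $\mu^{|A|}$ this subset contains a given $A\subseteq S_i(\theta)$. The difficulty is to test whether $A$ is \emph{all} of $S_i(\theta)$, and the next lemma supplies the test. Let $\lambda=1-\mu/2$.

\begin{lemma}\label{lem:pop}
For every integer $d\ge0$ there is a real sequence $\psi$ with $|\psi(N)|\le3^{d+1}2^{-N}$ for all $N\ge0$, such that $P(r)=\E\,\psi(\mathrm{Bin}(r,\mu))$ satisfies
\[
P(0)=1,\qquad|P(r)|\le(2/\mu)\,e^{-\mu d/2}\lambda^r\quad\text{for }r\ge1 .
\]
\end{lemma}

\pf Let $\tau=(1-\mu)/\lambda$, so that $1-\tau=\mu/(2\lambda)\ge\mu/2$. Define
\[
h(\zeta)=\lambda\,\frac{\tau-\zeta}{1-\tau\zeta},\qquad
g(\zeta)=\frac{h(\zeta)-(1-\mu)}\mu=-\frac{\lambda(1-\tau^2)\zeta}{\mu(1-\tau\zeta)} .
\]
The function $h$ is analytic and bounded by $\lambda$ on the closed unit disc, and $h(\tau)=0$. For $|\zeta|=1/3$ we have $|g(\zeta)|\le\lambda(1-\tau)/\mu=1/2$.

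Let $\psi(N)$ be the degree-$d$ Taylor polynomial of $g^N$ about 0, evaluated at $\tau$. By Cauchy's estimate, the $k$th coefficient of $g^N$ is at most $3^k2^{-N}$ in absolute value, which gives the bound on $\psi$. Since $\E\,g^{\mathrm{Bin}(r,\mu)}=(1-\mu+\mu g)^r=h^r$, the number $P(r)$ is the degree-$d$ Taylor polynomial of $h^r$ evaluated at $\tau$. So $P(0)=1$. For $r\ge1$ the full series at $\tau$ sums to zero, and its coefficients are at most $\lambda^r$ in absolute value. Hence $|P(r)|\le\lambda^r\tau^{d+1}/(1-\tau)\le(2/\mu)e^{-\mu d/2}\lambda^r$. \done{Lemma~\ref{lem:pop}}

We use the lemma with
\[
d=\left\lceil\frac2\mu\ln\left(\frac4\eps(2/\mu)^{k_0+2}\right)\right\rceil=\tilde O(\eps^{-12}\delta^{-1}).
\]
The estimate $\hat L(\theta)$ is zero unless some good $i$ is bought fractionally and is probed at $\theta_i$. In that case the merchant sees the set $S=S_i(q)$ of fully purchased goods. He computes $M=\{j\in S:j\text{ is probed at }\theta_j\}$ and
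\[
F_i=\sum_{A\subseteq M}f_i(A)\,\mu^{-|A|}\,\psi(|M|-|A|),\qquad
\Lambda=\min\{q_i,\;q(S)+q_i-B\},\qquad
\hat L(\theta)=\frac{wF_i}{\mu\Lambda}.
\]

Condition on a base and probes in which $i$ is probed at $\theta_i$. Then $S=S_i(q)$, $M$, $F_i$ and $\Lambda$ are determined, whatever the value of $\rho$. If $F_i\ne0$, then \eqref{eq:support} holds for some $A\subseteq M$, and so $q(S)+q_i>(1+\eps)B$. Thus the budgets that matter are visible, and
\[
\Lambda\ge\min\left\{q_i,\frac\eps{1+\eps}\big(q(S)+q_i\big)\right\}\ge\eps\delta/4 .
\]
Also $|F_i|\le2B\cdot3^{d+1}\sum_{k\le k_0}\binom{|M|}k2^{-|M|}(2/\mu)^k\le2B\cdot3^{d+1}(2/\mu)^{k_0}$. Since $w\le n^2/B$, we get $|\hat L(\theta)|\le n^2e^{O(d)}$, which is (i).

When $F_i\ne0$, the budgets $y\ge B$ at which $i$ is bought fractionally form an interval of length $\Lambda$. So \eqref{eq:sale} gives $\E\hat L(\theta)=\sum_i\E[F_i\mid i\text{ is probed at }\theta_i]$. Under this conditioning, (G1) shows that $M$ is a random subset of $S_i(\theta)$ containing each element independently with probability $\mu$. Therefore
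\[
\E\hat L(\theta)=\sum_i\sum_{A\subseteq S_i(\theta)}f_i(A)\,P\big(|S_i(\theta)|-|A|\big).
\]
The terms with $A=S_i(\theta)$ add up to $L(\theta)$. The sizes $|S_i(\theta)|$ are distinct for distinct $i$, so the other terms have total absolute value at most
\[
2B\cdot\frac2\mu e^{-\mu d/2}\sum_{k\le k_0}\sum_{r\ge k}\binom rk\lambda^{r-k}
=2B\cdot\frac2\mu e^{-\mu d/2}\sum_{k\le k_0}(2/\mu)^{k+1}
\le4B(2/\mu)^{k_0+2}e^{-\mu d/2}\le\eps B .
\]
This proves (ii) and (iii). \done{Theorem~\ref{thm:sale}}

\subsection{Putting It All Together}

Algorithm \texttt{SaleHedge} runs exponential weights on the grid. It occasionally holds a sale to estimate $L$, and occasionally posts $\one$ to learn $B$ and hence $R$. Let $N=n\ln K\ge\ln|\Theta|$, and let $W\ge2n$ be an upper bound on $|\hat L|$. We take $W=n^3\exp(\tilde O(\eps^{-12}\delta^{-1}))$ in part (a) below and $W=2n^3$ in part (b).

\begin{algorithm}[h]
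\caption{\texttt{SaleHedge}$(\eps,\delta,W,T)$}
\begin{algorithmic}
\State $\alpha=(W^2N/(n^2T))^{1/3}$, \quad $\eta=\sqrt{\alpha N/(TW^2)}$ \Comment{If $\alpha>1/2$, post any prices}
\For{$t=1$ to $T$}
\State $\pi_t(\theta)\propto\exp(-\eta\sum_{s<t}\hat\ell_s(\theta))$ for $\theta\in\Theta$
\State With probability $\alpha$: run \texttt{Sale}$(\pi_t)$ and set $\hat\ell_t=\hat L/\alpha$
\State With probability $\alpha$: post $\one$, read off $B_t=\|x^t\|$, and set $\hat\ell_t=R/\alpha$
\State With probability $1-2\alpha$: post $\theta\sim\pi_t$ and set $\hat\ell_t=0$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm \emph{\texttt{SaleHedge}} has the following guarantees against every adaptive adversary.
\begin{enumerate}
\item[(a)] If every consumer is linear, then
\[
\E[\Reg_\delta]\le O(\eps)\,\E\sum_tB_t+n^3\exp\!\big(\tilde O(\eps^{-12}\delta^{-1})\big)\,T^{2/3}.
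\]
If all costs are at least $\delta$, the same bound holds for $\Reg_0$.
\item[(b)] Take $\delta=\eps/n$, so that $B_0=O(\eps^{-9}\log(n/\eps))$. If every consumer has a separable concave utility and a budget of at least $B_0$, then
\[
\E[\Reg_0]\le O(\eps)\,\E\sum_tB_t+O(n^3T^{2/3}).
\]
\end{enumerate}
\end{theorem}

\pf We show that
\begin{equation}\label{eq:main}
\E[\Reg_\delta]\le O(\eps)\,\E\sum_tB_t+10\,(nW^2N)^{1/3}T^{2/3}.
\end{equation}
The last term equals $10\alpha nT$ and the regret is at most $2nT$, so we may assume $\alpha\le1/2$. Then $T\alpha=W^2N/(n^2\alpha^2)\ge16N$, and so $\eta W/\alpha=\sqrt{N/(T\alpha)}\le1/2$.

Let $\E_t$ be expectation conditional on the past and on the consumer of day $t$, and let $\ell_t=\E_t\hat\ell_t$. We have $|\hat\ell_t|\le W/\alpha$ and $\E_t\hat\ell_t(\theta)^2\le2W^2/\alpha$. The standard analysis of exponential weights, using $e^{s}\le1+s+s^2$ for $|s|\le1$, gives
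\[
\sum_t\langle\pi_t,\hat\ell_t\rangle\le\min_\theta\sum_t\hat\ell_t(\theta)+\frac N\eta+\eta\sum_t\langle\pi_t,\hat\ell_t^2\rangle .
\]
The same inequality gives $\E_t\exp(\eta(\hat\ell_t(\theta)-\ell_t(\theta)))\le\exp(2\eta^2W^2/\alpha)$. Multiplying over $t$, summing over $\theta$ and applying Jensen's inequality, we obtain
\[
\E\max_\theta\sum_t\big(\hat\ell_t(\theta)-\ell_t(\theta)\big)\le\frac N\eta+\frac{2\eta TW^2}\alpha .
\]
Our choice of parameters makes $N/\eta=\eta TW^2/\alpha=\alpha nT$. Together these bounds yield
\[
\E\sum_t\langle\pi_t,\ell_t\rangle\le\E\min_\theta\sum_t\ell_t(\theta)+6\alpha nT .
\]

By Theorem~\ref{thm:sale} and \eqref{eq:smooth},
\[
\ell_t(\theta)\le B_t-\Pi_t(\theta)+O(\eps B_t)\quad\text{for all }\theta,\qquad
\langle\pi_t,\ell_t\rangle\ge B_t-\langle\pi_t,\Pi_t\rangle-O(\eps B_t).
\]
Hence
\[
\E\sum_t\langle\pi_t,\Pi_t\rangle\ge\E\max_{\theta\in\Theta}\sum_t\Pi_t(\theta)-O(\eps)\,\E\sum_tB_t-6\alpha nT .
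\]
The merchant departs from $\pi_t$ with probability $2\alpha$ and loses at most $2n$ when he does. Theorem~\ref{thm:grid} now gives \eqref{eq:main}.

Part (a) follows by substituting $W$ and applying Lemma~\ref{lem:cost}. In part (b) we have $K\le B_0\le n$, so $nW^2N\le4n^9$. Lemma~\ref{lem:cost} adds $n\delta T=\eps T\le\eps\sum_tB_t$ to the bound. \done{Theorem~\ref{thm:main}}

For fixed $\delta$ and large $T$, choosing $\eps=(\log T)^{-1/13}$ in part (a) gives regret $O((\log T)^{-1/13})\,\E\sum_tB_t+n^3T^{2/3+o(1)}$. So the average regret tends to zero.

\section{Limits on Learning and Computation}

Both constructions in this section use \emph{regular} goods of cost 0 and \emph{sinks} of cost 1. All consumers are linear, value every sink at 1, and give regular goods priority in ties. By Lemma~\ref{lem:cost}, raising the sinks' prices to 1 never lowers the profit. A consumer then begins with the regular goods that have $v_j\ge p_j$, whose total price is
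\[
\sigma(p)=\sum_{j\text{ regular}}p_j\,\ind{v_j\ge p_j}.
\]
She next turns to the sinks, which earn the merchant nothing.

\subsection{The Dependence on the Accuracy}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ divisible by 8 there is a cost vector with the following property. For every algorithm and every $T\le2^{n/4}$, there is a distribution over linear consumers, with budgets in $[n/12,n/3]$, whose i.i.d.\ samples force $\E[\Reg_{1/3}]\ge T/(60n)$.
\end{theorem}

This regret is at least a $1/(20n^2)$ fraction of the total budget. Taking $\eps=\Theta(1/n^2)$ and $T=2^{n/4}$ shows that the factor exponential in $1/\eps$ in Theorem~\ref{thm:main}(a) must be at least $e^{\Omega(1/\sqrt\eps)}$. It also shows that the budget threshold in Theorem~\ref{thm:main}(b) must be $\Omega(1/\sqrt\eps)$.

\medskip
\pf There are $m=n/2$ regular goods and $m$ sinks. The sinks can absorb any of the budgets below, so when they are priced at 1 the profit is $\min\{B,\sigma(p)\}$. We build a distribution with exponentially many optimal price vectors, and then make one of them slightly better in a way that is hard to detect.

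Let $\mathcal D_0$ choose one of three kinds of consumer, each with probability $1/3$. Their values for the regular goods and their budgets are:
\begin{enumerate}
\item[I.] all $v_j=1/3$, and $B=m/6$;
\item[II.] all $v_j=1$, and $B=2m/3$;
\item[III.] independent $v_j$ uniform on $\{0,1/3,1\}$, and $B=b/3$ for an independent $b$ uniform on $\{m/2+1,\dots,2m\}$.
\end{enumerate}
For a set $H$ of regular goods, let $p^H$ price $H$ and the sinks at 1, and the other goods at $1/3$. Call $H$ \emph{balanced} if $|H|=m/2$.

Rounding regular prices up to $\{1/3,1\}$ cannot decrease $\sigma$, so some $p^H$ is optimal for $\mathcal D_0$. If $|H|=k$, the profits from kinds I and II add up to
\[
\min\{m/6,(m-k)/3\}+\min\{2m/3,(m+2k)/3\}.
\]
Moving $k$ one step toward $m/2$ raises this by at least $1/3$, and lowers the expected profit from kind III by at most $2/9$. By symmetry, every balanced $H$ therefore attains the optimal expected profit under $\mathcal D_0$, which we call $\mathrm{OPT}$.

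For balanced $H$, let $r_j=3p^H_j\,\ind{v_j\ge p^H_j}$ and $r=\sum_{j\le m}r_j\le2m$. Each $r_j$ is an integer, with $\E(-1)^{r_j}=\pm1/3$. Obtain $\mathcal D_H$ from $\mathcal D_0$ by multiplying the probability of each consumer of kind III by $1+(-1)^{b+r}$. This is a probability distribution because $b$ is equally likely to be even or odd.

\begin{lemma}\label{lem:gain}
For large $m$, the expected profit of $p^H$ under $\mathcal D_H$ is at least $\mathrm{OPT}+1/(60m)$.
\end{lemma}

\pf A consumer of kind III yields profit $\min\{b,r\}/3$. Pairing consecutive values of $b$ gives $\sum_b(-1)^b\min\{b,r\}=(\lfloor r/2\rfloor-m/4)_+$. So the gain over $\mathrm{OPT}$ is
\[
\frac2{27m}\,\E\left[(-1)^r\big(\lfloor r/2\rfloor-m/4\big)_+\right],
\]
where the $v_j$ are independent and uniform. Since $\E r=5m/6$, Hoeffding's inequality gives $\Pr[r<m/2]\le e^{-2m/81}$. Removing the positive part therefore changes the expectation by $o(1)$. Next,
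\[
(-1)^r\big(\lfloor r/2\rfloor-m/4\big)=\frac14+(-1)^r\,\frac{2r-1-m}4 .
\]
By independence, $|\E(-1)^r|=3^{-m}$ and $|\E[(-1)^rr]|\le m3^{-(m-1)}$. So the expectation is $1/4+o(1)$, and the gain is $(1+o(1))/(54m)$. \done{Lemma~\ref{lem:gain}}

\begin{lemma}\label{lem:tv}
Fix any $q\in[0,1]^n$. Averaged over balanced $H$, the total variation distance between the bundles bought at $q$ under $\mathcal D_H$ and under $\mathcal D_0$ is at most $\Delta=2m(m+1)(2/3)^{m-1}$.
\end{lemma}

\pf Only kind III matters, and we bound the contribution of each value of $b$. If $\|q\|\le B$, the bundle is $\one$ and the contribution is at most $|\E(-1)^r|=3^{-m}$. Otherwise the bundle is determined by the first good $i$ that is not fully bought and the set $S_i(q)$ of goods preceding it. The contribution is then at most
\[
\sum_i\sum_S\Big|\E\big[(-1)^r\,\ind{S_i(q)=S}\big]\Big| .
\]
Fix $i$ and condition on $v_i$. This determines which sinks precede $i$. A regular good $j\ne i$ precedes $i$ exactly when $v_j\in U_j$, for an upward closed set $U_j\subseteq\{0,1/3,1\}$ that does not depend on $H$. By independence, the conditional version of the sum over $S$ equals the product, over regular $j\ne i$, of
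\[
\beta_j=\Big|\E\big[(-1)^{r_j}\ind{v_j\in U_j}\big]\Big|+\Big|\E\big[(-1)^{r_j}\ind{v_j\notin U_j}\big]\Big| .
\]
We have $\beta_j=1$ if $j\in H$ and $U_j=\{1\}$, or if $j\notin H$ and $U_j=\{1/3,1\}$. In all other cases $\beta_j=1/3$. If $H$ were a uniformly random set of regular goods, the product would have mean at most $(2/3)^{m-1}$. Such a set is balanced with probability at least $1/(m+1)$. Averaging over $v_i$ and summing over the $2m$ choices of $i$ proves the lemma. \done{Lemma~\ref{lem:tv}}

Run the algorithm against $\mathcal D_0$ and against $\mathcal D_H$ with the same internal randomness, coupling the bundles optimally for as long as the histories agree. The prices in the first run do not depend on $H$. So by Lemma~\ref{lem:tv}, for a random balanced $H$ the runs differ with probability at most $T\Delta$. Daily profit lies in $[-m,m]$, and in the first run its expectation is at most $\mathrm{OPT}$. Hence for some $H$, the expected total profit in the second run is at most $T(\mathrm{OPT}+2mT\Delta)$.

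For $T\le2^{m/2}$ and large $m$ we have $2mT\Delta\le1/(120m)$, because $2\sqrt2/3<1$. By Lemma~\ref{lem:gain}, the expected regret is at least $T/(120m)=T/(60n)$. \done{Theorem~\ref{thm:lower}}

\subsection{The Running Time}

Algorithm \texttt{SaleHedge} stores a weight for every grid point. We show that superpolynomial time is unavoidable.

\begin{theorem}\label{thm:hard}
Given a list of linear consumers, each with budget at least $\sqrt n$, it is NP-hard to find prices whose total profit is within $1/320$ of the total budget of the optimum. This holds even when some optimal price vector lies in $[1/2,1]^n$.
\end{theorem}

\pf We reduce from Max-Cut, which is NP-hard to approximate within any constant factor greater than $16/17$ \cite{Has,TSSW}. Given a graph with $r$ vertices and edge set $E$, create $r$ regular goods for each vertex, and $r$ sinks. For each orientation $(a,b)$ of each edge, create a consumer with budget $2r\ge\sqrt n$. She values the goods of $a$ at $1/2$, the goods of $b$ at 1, and all other regular goods at 0.

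With the sinks priced at 1, she spends $\sigma(p)\le2r$ before reaching them, and then spends $\min\{r,2r-\sigma(p)\}$ on them. So her profit to the merchant is at most $\max\{r,\sigma(p)\}$, with equality if $\|p\|\ge2r$. Rounding all regular prices up to $\{1/2,1\}$ achieves equality and does not decrease $\sigma$.

After this rounding, let $\xi_a$ be the fraction of the goods of $a$ priced at $1/2$. Then $\sigma(p)=r(1+(\xi_a-\xi_b)/2)$, and the total profit is
\[
2r|E|+\frac r2\sum_{\{a,b\}\in E}|\xi_a-\xi_b| .
\]
Every cut arises from a $0/1$ vector $\xi$. Conversely, the best threshold cut of any $\xi$ has at least $\sum|\xi_a-\xi_b|$ edges. The total budget is $4r|E|$, so prices as in the theorem give a cut within $|E|/40$ of the maximum. The maximum is at least $|E|/2$, so this is a $19/20$ approximation. \done{Theorem~\ref{thm:hard}}

Suppose an algorithm ran in polynomial time and met either guarantee of Theorem~\ref{thm:main} for a small enough constant $\eps$. We could run it for polynomially many days on uniform samples from the list, and output the best price vector it posted. By Markov's inequality this would solve the problem of Theorem~\ref{thm:hard} with probability at least $3/4$, giving $\mathrm{NP}\subseteq\mathrm{BPP}$.

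\section{Conclusion and Future Work}

A merchant can learn nearly optimal prices for an arbitrary stream of budget-constrained consumers in a number of days polynomial in the number of goods. For small budgets our proof needs both linear utilities and a floor on the benchmark prices, and we do not know whether either can be removed. For linear consumers and a fixed floor, the dependence on the accuracy lies between $\exp(\Omega(\eps^{-1/2}))$ and $\exp(\tilde O(\eps^{-12}))$, and the right exponent is open. It would also be useful to know what fraction of the optimal profit can be earned in polynomial time, and whether random sales help when utilities are not separable.

\end{document}
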